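\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{$q$-Ehrhart polynomials by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Chapoton has shown that the sum of the monomials $q^{\lambda(p)}$
  over the lattice points $p$ of the $n$-th dilate of a lattice polytope
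  is a polynomial in the $q$-integer $[n]_q$. We give a short
  self-contained proof, which rests on a telescoping sum and a
  compactness argument and uses neither triangulations nor generating
  series of cones. The method also gives $q$-Ehrhart reciprocity.
\end{abstract}

\section*{Introduction}

By a theorem of Ehrhart \cite{ehrhart}, the number of lattice points in
the dilate $nQ$ of a lattice polytope $Q$ depends polynomially on $n$.
Chapoton \cite{chapoton} found a $q$-analogue, in which each lattice
point $p$ is counted with weight $q^{\lambda(p)}$, for a positive and
generic linear form $\lambda$. The weighted count is then the value at
$[n]_q$ of a polynomial with coefficients in $\QQ(q)$, called the
$q$-Ehrhart polynomial. He also determined its degree, located the poles
of its coefficients and proved a reciprocity theorem.

This article gives a simpler proof of these results. All that we assume
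about polytopes is that they are defined by finitely many linear
inequalities, and that every face of positive dimension contains an
edge.

Here is the idea. Apply to the indicator function of $nQ$ one difference
operator for each edge direction. If the steps are very small, nothing
survives away from the vertices, because near any other point the
polytope is invariant along some edge. But a difference with a large
step is a telescoping sum of differences with small steps. So the result
is a sum of contributions of the vertices even when the steps are
lattice vectors, and dilating $Q$ only translates these contributions.

\medskip

The proof in \cite{chapoton} builds a triangulation adapted to $\lambda$,
and combines inclusion-exclusion, the generating series of simplicial
cones and partial fractions. The shortest proof known to us is that of
Beck and Kunze \cite{beck_kunze}, who specialise Brion's formula
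\cite{brion}; see \cite{dupraz_monin} for an extension to non-generic
forms. This deduction takes a few lines, but it leaves the work to two
earlier results: Brion's formula itself, and the rational form of the
generating series of a cone, which is obtained by triangulation. The
elementary proof of Brion's formula in \cite{bhs} uses a map from Laurent
series to rational functions, an alternating sum over the faces of a
simplex, and a perturbed triangulation. The proof in \cite{jochemko} uses
valuations and the rationality of the series of cones. For reciprocity,
both \cite{chapoton} and \cite{beck_kunze} also invoke Stanley's
reciprocity theorem for cones \cite{stanley}. None of these tools is used
below.

\medskip

Several ingredients are borrowed. Lemma \ref{vertices} is Brion's formula
with its denominators cleared, and the resulting expression
\eqref{formula} for the $q$-Ehrhart polynomial is that of
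\cite[Theorem 2]{beck_kunze}. That a difference operator kills a cone
containing a line is a standard step in proofs of Brion's formula
\cite{bhs}. Products of differences, their subdivision and supports in
zonotopes are familiar from box splines \cite{box}. The substitution
\eqref{power} and the argument for the degree come from \cite{chapoton}.
The proof of lemma \ref{flip}, which stands in for Stanley's theorem, uses
the relations of Varchenko and Gelfand between Heaviside functions
\cite{vg}. What we have not found in the literature is the use of the
local criterion of lemma \ref{local}, which gives both the finiteness of
the contributions of the vertices and the formula for their sum.

\medskip

Section \ref{sums} expresses the weighted sums in terms of the vertices.
Section \ref{qpoly} deduces Chapoton's main theorem, and then proves
reciprocity.

\section{Weighted sums}

\label{sums}

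The aim of this section is to show that the weighted sum over $nQ$ is a
linear combination of the powers $q^{n\lambda(v)}$, where $v$ runs over
the vertices of $Q$.

\medskip

Fix a lattice $M$, a lattice polytope $Q$ of any dimension in
$V=M\otimes\RR$, and a linear form $\lambda\in M^*$. The hypotheses are
those of \cite{chapoton}:
\begin{description}
  \item[Positivity] The form $\lambda$ is nonnegative on $Q$.
  \item[Genericity] The form $\lambda$ is constant on no edge of $Q$.
\end{description}
Put $m=\max_Q(\lambda)$ and, for a bounded subset $A$ of $V$,
\begin{equation*}
  W_\lambda(A,q)=\sum_{p\in A\cap M}q^{\lambda(p)}.
\end{equation*}

Let $E$ be the set of primitive vectors $e\in M$ which are parallel to an
edge of $Q$ and satisfy $\lambda(e)>0$. By Genericity, every edge is
parallel to an element of $E$. By Positivity, $\lambda(e)\leq m$ for all
$e\in E$. Put
\begin{equation*}
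  \Pi(q)=\prod_{e\in E}\bigl(1-q^{\lambda(e)}\bigr).
\end{equation*}

\begin{proposition}
  \label{main_prop}
  There are polynomials $N_v\in\ZZ[q]$, indexed by the vertices $v$ of
  $Q$, such that for every integer $n\geq 0$,
  \begin{equation}
    \label{main_eq}
    \Pi(q)\,W_\lambda(nQ,q)=\sum_v N_v(q)\,q^{n\lambda(v)}.
  \end{equation}
\end{proposition}

We first give a local criterion for the vanishing of a product of
differences. We then apply it to $Q$ and to its cones at the vertices,
and finally sum over the lattice.

\medskip

For $u\in V$ and any function $f:V\to\RR$, let
$\nabla_uf(p)=f(p)-f(p-u)$. These operators commute with each other and
with translations. Define
\begin{equation*}
  D=\prod_{e\in E}\nabla_e
  \qquad\text{and}\qquad
  Z=\Bigl\{\sum_{e\in E}t_e\,e \;:\; 0\leq t_e\leq 1\Bigr\}.
\end{equation*}

\begin{definition}
  A function $f$ is \textbf{flat} at a point $y\in V$ if it agrees near
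  $y$ with a sum $\sum_{e\in E}f_e$, where $f_e:V\to\RR$ is constant on
  every line parallel to $e$.
\end{definition}

The functions flat at $y$ form a vector space. Flatness is preserved by
the changes of variable $p\mapsto cp+u$ with $c\neq0$, since they keep
the directions of lines.

\begin{lemma}
  \label{local}
  If $f$ is flat at every point of $p-Z$, then $Df(p)=0$.
\end{lemma}

\begin{proof}
  For $k\geq1$, let $D_k=\prod_{e\in E}\nabla_{e/k}$. The telescoping sum
  \begin{equation*}
    \nabla_ef(p)=\sum_{j=0}^{k-1}\nabla_{e/k}f(p-je/k),
  \end{equation*}
  used once for each $e\in E$, writes $Df(p)$ as a sum of values of
  $D_kf$ at points of $p-Z$. Suppose that $Df(p)\neq0$. Then for every $k$
  there is a point $p_k\in p-Z$ with $D_kf(p_k)\neq0$.

  By compactness, the sequence $(p_k)$ has a cluster point $y\in p-Z$.
  Write $f=\sum_ef_e$ on a neighbourhood $U$ of $y$, as in the definition.
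  The number $D_kf(p_k)$ involves only values of $f$ on $p_k-\frac1kZ$,
  and this set lies in $U$ for some $k$. For such a $k$, one has
  $D_kf(p_k)=\sum_eD_kf_e(p_k)=0$, because $\nabla_{e/k}f_e=0$. This is a
  contradiction.
\end{proof}

Describe $Q$ by finitely many inequalities $a_i(p)+b_i\geq0$, for
$i\in I$, where the $a_i$ are linear forms. For $y\in Q$, let $I(y)$ be
the set of indices $i$ with $a_i(y)+b_i=0$. Near $y$, only these
inequalities matter. For a vertex $v$, let
\begin{equation*}
  K_v=\{p\in V \;:\; a_i(p)\geq0\text{ for all }i\in I(v)\}.
\end{equation*}
This is the unique cone which coincides with $Q-v$ near $0$. The
indicator function of a set $A$ is denoted by $\ind{A}$.

\begin{lemma}
  \label{flat}
  The function $\ind{Q}$ is flat at every point other than the vertices
  of $Q$. The function $\ind{K_v}$ is flat at every point other than $0$.
\end{lemma}

\begin{proof}
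  If $y\notin Q$, then $\ind{Q}$ vanishes near $y$. If $y\in Q$ is not a
  vertex, the equations $a_i+b_i=0$ for $i\in I(y)$ define a face of $Q$
  of positive dimension. This face contains an edge, so there is $e\in E$
  with $a_i(e)=0$ for all $i\in I(y)$. The set defined by the inequalities
  in $I(y)$ is then invariant along $e$, and it coincides with $Q$ near
  $y$.

  It follows that $\ind{K_v}$ is flat at the nonzero points close to $0$,
  hence at all nonzero points by homothety.
\end{proof}

\begin{lemma}
  \label{vertices}
  Each function $D\ind{K_v}$ vanishes outside $Z$, and for every real
  $s\geq0$,
  \begin{equation}
    \label{brion_eq}
    D\ind{sQ}=\sum_vD\ind{sv+K_v}.
  \end{equation}
\end{lemma}

\begin{proof}
  If $p\notin Z$, then $0\notin p-Z$, so $D\ind{K_v}(p)=0$ by lemmas
  \ref{local} and \ref{flat}.

  For $s>0$, the function $\ind{sQ}-\sum_v\ind{sv+K_v}$ is flat
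  everywhere. Indeed, away from the vertices of $sQ$ every term is flat.
  Near a vertex $sv$, the terms $\ind{sQ}$ and $\ind{sv+K_v}$ cancel, and
  the others are flat. Lemma \ref{local} gives \eqref{brion_eq}.

  For $s=0$, the statement is unchanged by translating $Q$, so assume that
  $0\in Q$, that is, all $b_i\geq0$. For every $s\geq0$, the sets $sQ$ and
  $sv+K_v$ are defined by the inequalities $a_i(p)+sb_i\geq0$, with
  $i\in I$ and $i\in I(v)$ respectively. At a given point $p$, such an
  inequality holds for $s=0$ if and only if it holds for small $s>0$. As
  each value of $Df$ involves finitely many values of $f$, one can let $s$
  tend to $0$ in \eqref{brion_eq}.
\end{proof}

Let us now prove proposition \ref{main_prop}. For a function $f$ with
bounded support, let $w(f)=\sum_{p\in M}f(p)\,q^{\lambda(p)}$. Translating
$f$ by $u\in M$ multiplies $w(f)$ by $q^{\lambda(u)}$, and therefore
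$w(Df)=\Pi(q)\,w(f)$. Define
\begin{equation*}
  N_v=w(D\ind{K_v}).
\end{equation*}
This belongs to $\ZZ[q]$, because $Z$ is bounded and $\lambda\geq0$ on
$Z$. Since $D\ind{nv+K_v}$ is the translate of $D\ind{K_v}$ by $nv$,
applying $w$ to \eqref{brion_eq} with $s=n$ gives \eqref{main_eq}.
\hfill\rule{2mm}{2mm}

\begin{remark}
  Multiplying \eqref{main_eq} by $t^n/\Pi(q)$ and summing over $n$ shows
  that the $q$-Ehrhart series is rational, with simple poles in $t$ lying
  among the $q^{-\lambda(v)}$. This is \cite[Proposition 1.1]{chapoton}.
\end{remark}

\subsection{Examples}

\begin{example}
  \label{segment}
  Take $Q=[0,1]$ in $\RR$ and $\lambda(p)=mp$ with $m\geq1$. Then
  $E=\{1\}$, $D\ind{K_0}=\ind{[0,1)}$ and $D\ind{K_1}=-\ind{(0,1]}$.
  Hence $N_0=1$ and $N_1=-q^m$, and \eqref{main_eq} is the summation of a
  geometric progression.
\end{example}

\begin{example}
  \label{triangle}
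  Take the triangle with vertices $(0,0),(1,0),(1,1)$ and $\lambda=(1,1)$.
  Then $\Pi=(1-q)^2(1-q^2)$ and $Z$ is a hexagon. On the lattice, each
  function $D\ind{K_v}$ is supported on two consecutive vertices of this
  hexagon. The three polynomials $N_v$ are $1-q$, $q^3-q$ and $q^3-q^4$.
\end{example}

\section{$q$-Ehrhart polynomial}

\label{qpoly}

This section derives Chapoton's two theorems
\cite[Theorems 2.1 and 2.5]{chapoton}, with the notation and hypotheses of
section \ref{sums}.

\medskip

The $q$-integers $[n]_q=(q^n-1)/(q-1)$ satisfy, for all $n\in\ZZ$,
\begin{equation}
  \label{power}
  1+(q-1)[n]_q=q^n.
\end{equation}

\begin{theorem}
  \label{main_thm}
  There is a polynomial $L_{Q,\lambda}\in\QQ(q)[x]$ such that
  \begin{equation*}
    L_{Q,\lambda}([n]_q)=W_\lambda(nQ,q)
    \qquad\text{for all integers } n\geq0.
  \end{equation*}
  It has degree $m$, and every pole of its coefficients is a root of unity
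  of order at most $m$.
\end{theorem}

\begin{proof}
  By Positivity, the expression
  \begin{equation}
    \label{formula}
    L_{Q,\lambda}(x)=\frac{1}{\Pi(q)}\sum_vN_v(q)\,
    \bigl(1+(q-1)x\bigr)^{\lambda(v)}
  \end{equation}
  is a polynomial in $x$, of degree $\ell\leq m$. It has the required
  values by \eqref{main_eq} and \eqref{power}. The poles of its
  coefficients are roots of $\Pi$, so the order of each one divides some
  $\lambda(e)$, and $1\leq\lambda(e)\leq m$.

  The degree in $q$ of $L_{Q,\lambda}([n]_q)$ is at most $\ell n+C$, with
  $C$ independent of $n$. The degree of $W_\lambda(nQ,q)$ is $mn$. Hence
  $\ell=m$.
\end{proof}

\begin{remark}
  The bound on the order is worded ``less than $m$'' in \cite{chapoton}.
  It has to be read as ``at most $m$'', as in \cite[Theorem 1]{beck_kunze},
  since example \ref{ex_poly} below has poles of order exactly $m$ in this
  sense, namely at the primitive $m$-th roots of unity.
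\end{remark}

\begin{remark}
  There is no pole at $q=1$. Indeed, $L_{Q,\lambda}$ is given by Lagrange
  interpolation at $[0]_q,\dots,[m]_q$, its values there are polynomials in
  $q$, and these nodes remain distinct at $q=1$. Setting $q=1$ therefore
  gives the Ehrhart polynomial.
\end{remark}

\begin{example}
  \label{ex_poly}
  For examples \ref{segment} and \ref{triangle}, formula \eqref{formula}
  gives respectively
  \begin{equation*}
    \frac{1-q^m\bigl(1+(q-1)x\bigr)^m}{1-q^m}
    \qquad\text{and}\qquad
    \frac{(1+qx)(1+q+q^2x)}{1+q}.
  \end{equation*}
  For $m\geq2$, the leading coefficient of the first one has a pole at
  every primitive $m$-th root of unity.
\end{example}

\subsection{$q$-Ehrhart reciprocity}

Let $d$ be the dimension of $Q$, and let $\Int$ denote the relative
interior.

\begin{theorem}
  \label{reciprocity}
  For all integers $n\geq1$,
  \begin{equation*}
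    L_{Q,\lambda}([-n]_q)=(-1)^d\,W_\lambda(\Int(nQ),1/q).
  \end{equation*}
\end{theorem}

\begin{proof}
  It is enough to prove that
  \begin{equation}
    \label{negative}
    D\ind{-\Int(nQ)}=(-1)^d\sum_vD\ind{-nv+K_v}.
  \end{equation}
  Indeed, $w$ maps the left side to $\Pi(q)\,W_\lambda(\Int(nQ),1/q)$. By
  \eqref{power} and \eqref{formula}, it maps the right side to
  $(-1)^d\,\Pi(q)\,L_{Q,\lambda}([-n]_q)$.

  Translating $Q$ translates both sides of \eqref{negative} by the same
  vector, so assume that $0\in Q$. Both sides then vanish outside the
  linear span of $Q$, which contains $E$. We can thus assume that
  $\dim V=d$ and that the inequalities are those of the facets. The
  interiors of $Q$ and $K_v$ are now defined by the strict inequalities.

  The proof of lemma \ref{flat} applies word for word to these interiors,
  and $\Int(Q)$ coincides with $v+\Int(K_v)$ near $v$. As in lemma
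  \ref{vertices}, the function
  $\ind{-\Int(nQ)}-\sum_v\ind{-nv-\Int(K_v)}$ is therefore flat
  everywhere, so that
  \begin{equation*}
    D\ind{-\Int(nQ)}=\sum_vD\ind{-nv-\Int(K_v)},
  \end{equation*}
  and each $D\ind{-\Int(K_v)}$ vanishes outside $Z$.

  It remains to show that $D\delta=0$, where
  $\delta=\ind{-\Int(K_v)}-(-1)^d\ind{K_v}$. The forms $a_i$ with
  $i\in I(v)$ are all positive on $\Int(Q)-v$. By lemma \ref{flip} below,
  some product of operators $\nabla_u$ with $u\neq0$ kills $\delta$, hence
  also $D\delta$. But $D\delta$ has bounded support, and each $\nabla_u$
  acts injectively on the space of functions with bounded support. So
  $D\delta=0$.
\end{proof}

\begin{lemma}
  \label{flip}
  Let $(a_i)_{i\in J}$ be finitely many linear forms on a real vector
  space $V$ of dimension $d$, all positive at some common point. Let
  $\mathcal{L}$ be the span of the functions on $V$ that are constant on
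  the lines of some direction. Then
  \begin{equation*}
    \ind{\{a_i<0\text{ for all }i\in J\}}
    -(-1)^d\,\ind{\{a_i\geq0\text{ for all }i\in J\}}\in\mathcal{L}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $h_i=\ind{\{a_i\geq0\}}$ and $g_i=1-h_i$. For $S\subseteq J$, let
  $h_S$ and $g_S$ be their products over $i\in S$, and let
  $\delta_S=g_S-(-1)^dh_S$. We prove that $\delta_S\in\mathcal{L}$ by
  induction on $|S|$.

  If the forms indexed by $S$ do not span $V^*$, they all vanish on a line,
  so $h_S$ and $g_S$ belong to $\mathcal{L}$.

  If they are a basis, expanding $g_S=\prod_{i\in S}(1-h_i)$ writes
  $\delta_S$ as a combination of the $h_T$ with $T\subsetneq S$. These
  belong to $\mathcal{L}$ by the previous case.

  Otherwise, there is a nontrivial relation $\sum_{i\in S}c_ia_i=0$.
  Evaluation at the common point shows that coefficients of both signs
  occur. Let $A$ and $B$ be the sets of $i\in S$ with $c_i\geq0$ and
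  $c_i<0$ respectively. The sum $\sum_ic_ia_i$ would be positive at a point
  where $h_Ag_B=1$, and negative at a point where $g_Ah_B=1$. Hence
  $h_Ag_B=g_Ah_B=0$. Expanding $g_B=\prod_{i\in B}(1-h_i)$ in the first
  product and $h_B=\prod_{i\in B}(1-g_i)$ in the second gives
  \begin{equation*}
    \sum_{T\subseteq B}(-1)^{|T|}\,\delta_{A\cup T}=0.
  \end{equation*}
  The term $T=B$ is $\pm\delta_S$, and all the others belong to
  $\mathcal{L}$ by induction.
\end{proof}

\end{document}
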